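\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title{A short proof of inversion of adjunction on log canonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\rd}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We prove Kawakita's inversion of adjunction on log canonicity
by lifting one section on one resolution.
\end{abstract}

\maketitle

The ground field is algebraically closed and has characteristic zero.
A \textit{log pair} $(X,\Delta)$ consists of a normal variety $X$ and an
effective $\bR$-divisor $\Delta$ with $K_X+\Delta$ being $\bR$-Cartier.
It is \textit{log canonical} if, for every resolution $f\colon Y\to X$,
all coefficients of $K_Y-f^*(K_X+\Delta)$ are at least $-1$.
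This can be tested on a single log resolution \cite[Section 2.3]{KM98}.
The notation $D\sim_\bR D'$ (resp.\ $D\sim_\bQ D'$) means that $D-D'$ is a
real (resp.\ rational) linear combination of principal divisors.

Consider a log pair $(X,S+B)$ in which $S$ is reduced and $B$ is an effective
$\bR$-divisor sharing no component with $S$.
Let $S^\nu$ be the normalisation of $S$.
Choose a log resolution $f\colon Y\to X$ on which the strict transform $T$ of
$S$ is smooth, let $g\colon T\to S^\nu$ be the induced morphism, and write
\begin{equation}\label{eq:Y}
K_Y+T=f^*(K_X+S+B)+A.
\end{equation}
The \textit{different} of $B$ on $S^\nu$ is $B^\nu:=-g_*(A|_T)$.
It does not depend on $f$, it makes $(S^\nu,B^\nu)$ a log pair,
and the restriction of \eqref{eq:Y} to $T$ reads
\begin{equation}\label{eq:T}
K_T=g^*(K_{S^\nu}+B^\nu)+A|_T;
\end{equation}
see \cite[Chapter 16]{K+92} or \cite[\S 3]{S92}.

Our aim is a short proof of the following theorem,
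conjectured by Shokurov \cite{S92} and established by Kawakita \cite{K07}.

\begin{theorem}
Let $(X,S+B)$ and $(S^\nu,B^\nu)$ be as above.
The pair $(S^\nu,B^\nu)$ is log canonical if and only if
$(X,S+B)$ is log canonical in a neighbourhood of $S$.
\end{theorem}

Kawakita builds an infinite sequence of ideals and resolutions, applies
Kawamata--Viehweg vanishing on each, and passes to the limit by Zariski's
subspace theorem and analytic normality.
The later proofs of Hacon \cite{H14}, Odaka--Xu \cite{OX12},
Fujino--Hashizume \cite{FH21} and Fujino \cite{F23} rely on the minimal model
program.
None of these tools is needed below.
A single exact sequence produces a function which equals $0$ on $S$ and $1$ on
the locus where $(X,S+B)$ is not log canonical.
Apart from resolution of singularities, the only substantial input is the
degeneration of the logarithmic Hodge to de Rham spectral sequence,
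from which Kawamata--Viehweg vanishing is itself deduced in \cite{EV92}.

The closest earlier work is that of Ambro \cite{A14}, and the technique is his.
He extended the injectivity theorem of Esnault--Viehweg, and used it to lift
sections from the divisors of discrepancy less than $-1$.
In this way he showed that if $X$ is proper and $K_X+\Delta\sim_\bR0$, then the
non-log canonical locus, when non-empty, is connected and meets every log
canonical centre \cite[Theorem 6.3]{A14}.
Fujino gave relative versions of both results
\cite[Theorems 6.1 and 6.3]{F17}.
The rounding in \eqref{eq:PN} occurs in \cite{K07} and defines the maximal
non-lc ideal of \cite{FST11}.
What this note adds is the observation, which we have not found in the
literature, that Ambro's lifting argument over an affine base proves
Kawakita's theorem outright.
We include a proof of the injectivity theorem so that all the work is visible.

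We turn to the proof.
Both conditions in the theorem are local on $X$, so we assume that $X$ is
affine and that $K_X+S+B\sim_\bR0$.
Write $A=\sum_ia_iE_i$, where the $E_i$ are the $f$-exceptional prime divisors
and the components of the strict transform of $B$.
We choose $f$ by resolving a projective closure of $X$ \cite{H64}.
Thus $Y=\bar Y\setminus H$, where $\bar Y$ is smooth and projective,
$H$ is the pull-back of the hyperplane at infinity, and
$H+\sum_i\bar E_i$ has simple normal crossing support.
A bar over a divisor on $Y$ denotes its closure in $\bar Y$.

Define effective divisors $P$ and $N$ without common components by
\begin{equation}\label{eq:PN}
P-N=\sum_i(\rd{a_i}+1)E_i.
\end{equation}
The components of $P$ are the $E_i$ with $a_i\ge0$,
and they are exceptional because $B$ is effective.
The components of $N$ are the $E_i$ with $a_i<-1$.
By \eqref{eq:Y}, the pair $(X,S+B)$ fails to be log canonical exactly along
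$f(N)$.
By \eqref{eq:T}, the pair $(S^\nu,B^\nu)$ is log canonical exactly when $N$
misses $T$.
The theorem therefore says that
\begin{equation}\label{eq:goal}
T\cap N=\emptyset\iff S\cap f(N)=\emptyset,
\end{equation}
and the implication from right to left is clear.

We use Hodge theory in the following form \cite[Theorem 3.2]{EV92},
which is Deligne's degeneration theorem \cite{D71} applied to a cyclic cover.

\begin{itemize}
\item[($*$)]
\textit{Let $F=\sum_iF_i$ be a simple normal crossing divisor on a smooth
projective variety $V$, and let $M$ be a divisor with
$M+\sum_ic_iF_i\sim_\bQ0$ for rational numbers $0\le c_i<1$.
Then $\cO_V(M)$ has an integrable connection $\nabla$, with logarithmic poles
along $F$ and residue $c_i$ along $F_i$, such that the spectral sequence
\[
E_1^{pq}=H^q(V,\Omega_V^p(\log F)(M))\Longrightarrow
\bH^{p+q}(V,\Omega_V^\bullet(\log F)(M))
\]
degenerates at $E_1$.}
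\end{itemize}

The first lemma is the injectivity theorem
\cite[Theorem 2.3, Remark 2.6]{A14}.
Its proof follows Ambro and \cite[Lemma 2.10]{EV92}.

\begin{lemma}\label{lem:inj}
Let $V$ and $F$ be as in $(*)$, and let $L$ be a divisor with
$L\sim_\bR K_V+\sum_ib_iF_i$, where $0<b_i\le1$.
Then $H^1(V,\cO_V(L))\to H^1(V,\cO_V(L+D))$ is injective
for every effective divisor $D$ supported on $F$.
\end{lemma}

\begin{proof}
Write $L=K_V+\sum_ib_iF_i+\sum_jr_j\dv(\varphi_j)$.
This is a finite system of linear equations in the $b_i$ and $r_j$ with integer
coefficients, so it also has a rational solution with $0<b_i\le1$.
Hence $(*)$ applies to $M:=L-K_V-F$ and $c_i:=1-b_i$.
By the Leibniz rule, $\nabla$ makes
$C(D):=\Omega_V^\bullet(\log F)(M+D)$ a complex.
Its top term, in degree $n:=\dim V$, is $\cO_V(L+D)$.

Suppose that $F_i$ has coefficient $m\ge1$ in $D$.
Take local coordinates adapted to $F$, with $z$ defining $F_i$,
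and let $\iota$ be contraction with $z\,\partial/\partial z$.
The Lie derivative of a logarithmic form along this vector field vanishes
modulo $z$.
So by Cartan's formula, $\nabla\iota+\iota\nabla$ acts on $C(D)/C(D-F_i)$ as
multiplication by the residue of $\nabla$ on $\cO_V(M+D)$,
which is $c_i-m\neq0$.
This quotient is therefore acyclic, and by induction on $D$ the inclusion
$C(0)\subset C(D)$ is a quasi-isomorphism.
Now consider
\[
H^1(V,\cO_V(L))\to\bH^{n+1}(V,C(0))\xrightarrow{\ \sim\ }\bH^{n+1}(V,C(D)).
\]
The first map is injective by the degeneration in $(*)$,
and the composite factors through $H^1(V,\cO_V(L+D))$.
\end{proof}

We apply this on $\bar Y$, regarding $N$ as a closed subscheme of $Y$.

\begin{lemma}\label{lem:lift}
The restriction $H^0(Y,\cO_Y(P-T))\to H^0(N,\cO_N(P-T))$ is surjective.
\end{lemma}

\begin{proof}
Put $b_i:=\rd{a_i}+1-a_i$, so that $0<b_i\le1$.
By \eqref{eq:Y} and \eqref{eq:PN}, there are real numbers $r_j$ and rational
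functions $\varphi_j$ such that
\[
P-N-T=K_Y+\sum_ib_iE_i+\sum_jr_j\dv(\varphi_j).
\]
Let $L$ be the round-up of
$K_{\bar Y}+\sum_ib_i\bar E_i+\sum_jr_j\dv(\varphi_j)$ on $\bar Y$.
Then $L|_Y=P-N-T$ and $L\sim_\bR K_{\bar Y}+\sum_ib_i\bar E_i+\Theta$,
where $\Theta$ is supported on $H$ and has coefficients in $[0,1)$.

A given section of $\cO_N(P-T)$ extends to a section $s$ of
$\cO_{\bar N}(L+mH+\bar N)$ for some $m\ge1$, because $N=\bar N\setminus H$.
For a general member $H'$ of the free linear system $|mH|$ we have
\[
L+mH\sim_\bR K_{\bar Y}+\sum_ib_i\bar E_i+\Theta+H'.
\]
By Bertini's theorem, $\sum_ib_i\bar E_i+\Theta+H'$ has simple normal crossing
support and coefficients at most $1$.
Its support contains that of $\bar N$.
So by Lemma \ref{lem:inj}, the first map in
\[
0\to\cO_{\bar Y}(L+mH)\to\cO_{\bar Y}(L+mH+\bar N)\to
\cO_{\bar N}(L+mH+\bar N)\to0
\]
is injective on $H^1$.
Hence $s$ lifts to $\bar Y$, and we restrict the lift to $Y$.
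\end{proof}

It remains to prove the implication from left to right in \eqref{eq:goal}.
Suppose that $T\cap N=\emptyset$.
The constant function $1$ is then a section of $\cO_Y(P-T)$ on a neighbourhood
of $N$.
By Lemma \ref{lem:lift} there is a rational function
$u\in H^0(Y,\cO_Y(P-T))$ such that $u-1$ is a section of $\cO_Y(P-N)$ near $N$.
Since $P$ is exceptional and $X$ is normal, $u$ is a regular function on $X$.
Since $P$ shares no component with $T$ or with $N$, we have $u=0$ on $f(T)=S$
and $u=1$ on $f(N)$.
Thus $S\cap f(N)=\emptyset$, which proves the theorem. \qed

\end{document}
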